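\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\numberwithin{equation}{section}

\title{Direct proofs for multiple exercise problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two general results of Christensen and Lempa on multiple stopping of strong Markov processes with exponential refraction periods. For infinitely many rights, their formula for the value follows by integrating over the refraction intervals. For finitely many rights, one monotone recursion shows that the values are successive least excessive majorants. No result on optimal stopping is used, not even for a single right. An example shows that the accompanying existence statement for optimal strategies needs a condition at infinity, and we prove it under a condition that is necessary and sufficient.
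\end{abstract}

\maketitle

\section{Introduction}

An agent observes a strong Markov process $X$ and holds $N$ rights, each of which pays $g(X_t)$ if it is exercised at time $t$. Every exercise is followed by an exponential waiting time with rate $\lambda$, during which no right can be used. The agent wants to maximize the expected sum of the payments, discounted at rate $r$.

Christensen and Lempa \cite{CL} obtained two general results on this problem; we quote them from the arXiv version. Their main theorem \cite[Theorem 5.1]{CL} identifies the value $V^n$ of $n$ rights as the least $r$-excessive majorant of $g+\lambda R_{r+\lambda}V^{n-1}$, where $R$ is the resolvent, and describes optimal exercise times. Its proof passes to Doob's $h$-transform, invokes the excessive characterization of the single stopping value, which goes back to Dynkin \cite{Dy}, and then needs a maximizing sequence of stopping times that serves all initial states at once. The second result \cite[Proposition 3.2]{CL} reduces the case $N=\infty$ to one stopping problem with discount rate $r+\lambda$. It is proved by means of a verification theorem and the resolvent equation.

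Related reductions are proved in \cite{CD,CT} for deterministic waiting times, in \cite{CIJ} for random ones, and in \cite{KQR} for general families of rewards. These papers work with essential suprema and Snell envelopes, under right-continuity assumptions on the reward. The excessive characterization for impulse control in \cite{C} assumes that the value function is measurable. Closest to our approach is the recent paper of Ano \cite{Ano}, who avoids measurable selection by a Bermudan approximation. It treats one-dimensional diffusions with Lipschitz data, a finite horizon and a deterministic waiting time, and it takes the single stopping theory as given.

Our proof of the main theorem never solves a single stopping problem. We run one value iteration for all numbers of rights simultaneously. Each iterate is the exact payoff of a strategy that makes finitely many decisions, and the limits are the required excessive majorants. So the $h$-transform, Dynkin's theorem, essential suprema and the selection of nearly optimal stopping times all drop out, and there is no discretization error to estimate. For infinitely many rights, we bound each payment by a running reward collected during the ensuing refraction interval. These intervals are disjoint, and this observation replaces the verification theorem.

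Several ingredients are classical. The recursion extends the iterative construction of excessive majorants in \cite[Chapter 3]{Sh} and \cite[Section 10.1]{Ok}, read as positive dynamic programming \cite{Bl}. The upper bound for finitely many rights is the usual telescoping argument, as in \cite{C,CL}. To obtain optimal times we take the lower limit of a rapidly maximizing sequence, a device familiar from proofs of the Hahn decomposition theorem. It takes the place of the penalization in \cite{KQR} and of the weak compactness in \cite{PP}.

One assertion of \cite[Theorem 5.1]{CL} has to be corrected. Under its hypotheses, continuity of $g$ does not imply that an optimal strategy exists. Under the same hypotheses, we prove that the exercise rule given there is optimal whenever the problems with at most $N$ rights have optimal strategies at all, and we determine exactly when they do.

Section \ref{sec:setting} fixes the model. Sections \ref{sec:infinite} and \ref{sec:finite}, which are independent of each other, treat infinitely and finitely many rights. Section \ref{sec:example} contains the counterexample.

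\section{The multiple stopping problem}\label{sec:setting}

We use the model of \cite{CL}. The process $X$ is strong Markov with respect to a filtration $\mathbb{F}=(\mathcal{F}_t)$ satisfying the usual conditions. It has a Borel transition function and shift operators $\theta_t$. Its state space $E\subseteq\mathbf{R}^d$ may be extended by an isolated cemetery point, at which all functions vanish. The paths are right-continuous, and $X_{\tau_j}\to X_\tau$ almost surely whenever stopping times $\tau_j$ increase to a finite limit $\tau$. Fix $r,\lambda>0$ and a Borel payoff $g:E\to[0,\infty)$. The refraction periods $U_1,U_2,\dots$ are exponential with rate $\lambda$, and independent of each other and of $\mathcal{F}_\infty$.

For a function $f\geq0$ and a random time $\tau$, write
\[
[f]_\tau=e^{-r\tau}f(X_\tau)\mathbf{1}_{\{\tau<\infty\}},\qquad
P_tf(x)=\E_x[f]_t,\qquad
R_\alpha f(x)=\E_x\int_0^\infty e^{-\alpha t}f(X_t)\,dt,
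\]
and put $Q=\lambda R_{r+\lambda}=\int_0^\infty\lambda e^{-\lambda t}P_t\,dt$. The condition $f\in L_1^r$ means that $R_rf$ is finite.

A \emph{strategy} with $n\leq\infty$ rights is a sequence $\bar\tau=(\tau_i)$ of $n$ random times with values in $[0,\infty]$, subject to the following conditions. With $\rho_0=0$ and $\rho_i=\tau_i+U_i$, we have $\tau_i\geq\rho_{i-1}$, and $\tau_i$ is a stopping time of the smallest right-continuous enlargement of $\mathbb{F}$ in which $\rho_1,\dots,\rho_{i-1}$ are stopping times. The payoff of a strategy and the value of $n$ rights are
\[
J_x(\bar\tau)=\sum_{i=1}^n\E_x[g]_{\tau_i},\qquad V^n(x)=\sup_{\bar\tau}J_x(\bar\tau),\qquad V^0=0.
\]

A function $u\geq0$ is \emph{$r$-excessive} if $P_tu\leq u$ for all $t$ and $P_tu\to u$ as $t\downarrow0$. Besides optional sampling, we quote two textbook facts. First, entrance times of Borel sets are stopping times \cite[Section I.10]{BG}. Second, if $u$ is finite and $r$-excessive, then $[u]$ is an almost surely right-continuous supermartingale under every $\mathbf{P}_x$ \cite[Section II.2]{BG}.

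Given a strategy and an index $i$, add $U_1,\dots,U_{i-1}$ to $\mathcal{F}_0$. By independence, $X$ remains strong Markov in the resulting filtration. This filtration is independent of $U_i$, and $\rho_{i-1}\leq\tau_i$ are stopping times of it. For finite $r$-excessive $u$, optional sampling therefore gives
\begin{equation}\label{eq:sampling}
\E_x[u]_{\tau_i}\leq\E_x[u]_{\rho_{i-1}}.
\end{equation}
For $f\geq0$, the strong Markov property gives
\begin{equation}\label{eq:resolvent}
\E_x[R_{r+\lambda}f]_{\tau_i}=\E_x\int_{\tau_i}^\infty e^{-\lambda(t-\tau_i)}[f]_t\,dt.
\end{equation}
As $U_i$ has tail $e^{-\lambda s}$ and density $\lambda e^{-\lambda s}$, this identity can be read in two ways:
\begin{equation}\label{eq:two}
\E_x[R_{r+\lambda}f]_{\tau_i}=\E_x\int_{\tau_i}^{\rho_i}[f]_t\,dt,
\qquad\qquad
\E_x[Qf]_{\tau_i}=\E_x[f]_{\rho_i}.
\end{equation}

\section{The infinite stopping problem}\label{sec:infinite}

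The first identity in \eqref{eq:two} links the case $N=\infty$ to the single stopping problem
\[
\hat V(x)=\sup_\tau\E_x\left\{e^{-\lambda\tau}[g]_\tau\right\},
\]
whose discount rate is $r+\lambda$.

\begin{proposition}[{\cite[Proposition 3.2]{CL}}]
Suppose that a stopping time $\tau^*$ attains $\hat V(x)$ for all $x$, and that $\hat V=R_{r+\lambda}\sigma$ with $0\leq\sigma\in L_1^r$. Then $V^\infty=R_r\sigma$, and the strategy $\tau_i=\rho_{i-1}+\tau^*\circ\theta_{\rho_{i-1}}$, $i\geq1$, is optimal.
\end{proposition}

\begin{proof}
For any strategy, the intervals $[\tau_i,\rho_i)$ are disjoint. Since $g\leq\hat V$, we obtain from \eqref{eq:two} that
\begin{equation}\label{eq:occupation}
J_x(\bar\tau)\leq\sum_{i\geq1}\E_x[\hat V]_{\tau_i}
=\E_x\sum_{i\geq1}\int_{\tau_i}^{\rho_i}[\sigma]_t\,dt\leq R_r\sigma(x).
\end{equation}
For every $y\in E$, the optimality of $\tau^*$ and the strong Markov property give
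\[
0=\hat V(y)-\E_y\left\{e^{-\lambda\tau^*}[g]_{\tau^*}\right\}
=\E_y\int_0^{\tau^*}e^{-\lambda t}[\sigma]_t\,dt+\E_y\left\{e^{-\lambda\tau^*}[\hat V-g]_{\tau^*}\right\}.
\]
Both terms are nonnegative, so $\int_0^{\tau^*}[\sigma]_t\,dt$ and $[\hat V-g]_{\tau^*}$ vanish $\mathbf{P}_y$-almost surely. For the stated strategy, the strong Markov property at $\rho_{i-1}$ now shows that $\int_{\rho_{i-1}}^{\tau_i}[\sigma]_t\,dt$ and $[\hat V-g]_{\tau_i}$ vanish. As $\rho_i\geq U_1+\dots+U_i\to\infty$, both inequalities in \eqref{eq:occupation} are then equalities.
\end{proof}

\section{The finite stopping problem}\label{sec:finite}

Now let $N<\infty$ and put $H^n=g+QV^{n-1}$. The hypotheses of \cite{CL} are:
\begin{itemize}
\item[\textbf{(A1)}] $g$ is nonnegative, lower semicontinuous and in $L_1^r$;
\item[\textbf{(A2)}] $g\leq Ch$ for a constant $C$ and a finite $r$-harmonic function $h\geq0$.
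\end{itemize}
We need harmonicity only in the weak sense that $[h]$ is a right-continuous local martingale under every $\mathbf{P}_x$. In particular, $P_th\leq h$. For each $x$, fix bounded stopping times $T_m\uparrow\infty$ such that $[h]$ stopped at $T_m$ is a $\mathbf{P}_x$-martingale. If $P_th=h$ for all $t$, one can take $T_m=m$.

\begin{theorem}\label{thm:main}
Let \textbf{(A1)} and \textbf{(A2)} hold.
\begin{enumerate}
\item[(a)] For $n=1,\dots,N$, the function $V^n$ is finite and Borel, and it is the least $r$-excessive majorant of $H^n$.
\item[(b)] Let $g$ be continuous, and put $D_n=\inf\{t\geq0:V^n(X_t)=H^n(X_t)\}$. The following statements, each required for all $x\in E$ and all $n\leq N$, are equivalent:
\begin{enumerate}
\item[(i)] some strategy attains $V^n(x)$;
\item[(ii)] $V^n(x)$ is attained by the strategy
\[
\tau_i=\inf\{t\geq\rho_{i-1}:V^{n-i+1}(X_t)=H^{n-i+1}(X_t)\},\qquad i=1,\dots,n;
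\]
\item[(iii)] $\E_x\{[V^n]_{T_m};\,T_m<D_n\}\to0$ as $m\to\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
Enumerate the nonnegative rationals as $t_0=0,t_1,t_2,\dots$. Starting from $w^n_0=w^0_k=0$, define for $n\geq1$
\begin{equation}\label{eq:iteration}
w^n_{k+1}=\max\left\{g+Qw^{n-1}_k,\ P_{t_0}w^n_k,\ \dots,\ P_{t_k}w^n_k\right\}.
\end{equation}
Since $P_0$ is the identity, $w^n_k$ increases with $k$ to a Borel function $v^n$. By induction $w^n_k\leq nCh$, so $v^n$ is finite. Monotone convergence gives
\begin{equation}\label{eq:limit}
v^n\geq g+Qv^{n-1},\qquad v^n\geq P_qv^n\quad\text{for rational }q\geq0.
\end{equation}

\emph{Step 1: $v^n$ is the least $r$-excessive majorant of $g+Qv^{n-1}$.}
Consider the Borel functions $f\geq0$ with $f\leq\liminf_{t\downarrow0}P_tf$. This class contains $g$, by lower semicontinuity and Fatou's lemma. It is closed under sums and countable suprema. By Fatou's lemma it is also closed under $P_s$ and $Q$, which commute with $P_t$. Hence it contains $v^n$ and $P_sv^n$, and \eqref{eq:limit} yields, for every real $s\geq0$,
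\[
P_sv^n\leq\liminf_{q\downarrow s,\ q\in\mathbf{Q}}P_qv^n\leq v^n\leq\liminf_{t\downarrow0}P_tv^n.
\]
So $v^n$ is an $r$-excessive majorant of $g+Qv^{n-1}$. If $u$ is another one, then $w^n_k\leq u$ implies $w^n_{k+1}\leq u$, and therefore $v^n\leq u$.

\emph{Step 2: $v^n\leq V^n$.}
By induction on $k$, we construct a strategy with $n$ rights, as a function of $(X,U_1,U_2,\dots)$, whose payoff is $w^n_k(x)$ for every $x$. For $k=0$, never exercise. For $k+1$, take the first entry of \eqref{eq:iteration} that is maximal at $X_0$.
\begin{itemize}
\item If it is $g+Qw^{n-1}_k$, exercise at once. From time $U_1$ on, apply the strategy for $w^{n-1}_k$ to $(X_{U_1+\cdot},U_2,U_3,\dots)$.
\item If it is $P_{t_j}w^n_k$, wait. From time $t_j$ on, apply the strategy for $w^n_k$ to $(X_{t_j+\cdot},U_1,U_2,\dots)$.
\end{itemize}
This rule is admissible: it makes finitely many decisions, each a Borel function of the current state, and each taken at time $0$, after a previously chosen delay, or at the end of a refraction period. By the Markov property, its payoff is $w^n_{k+1}(x)$.

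\emph{Step 3: $V^n\leq v^n$.}
For any strategy and $1\leq i\leq n$, we apply \eqref{eq:two}, \eqref{eq:limit} and \eqref{eq:sampling} in turn:
\begin{equation}\label{eq:telescope}
\E_x[g]_{\tau_i}+\E_x[v^{n-i}]_{\rho_i}
=\E_x[g+Qv^{n-i}]_{\tau_i}
\leq\E_x[v^{n-i+1}]_{\tau_i}
\leq\E_x[v^{n-i+1}]_{\rho_{i-1}}.
\end{equation}
All terms are finite, and the sum over $i$ telescopes to $J_x(\bar\tau)\leq v^n(x)$. Thus $V^n=v^n$ for all $n$.
\end{proof}

\begin{proof}[Proof of (b)]
Fix $n$ and $x$, and write $Y=[V^n]$, $Z=[H^n]$ and $D=D_n$. The function $QV^{n-1}$ is $r$-excessive, because $Q$ commutes with $P_t$. So $Y$ and $Z$ are right-continuous, and $Y_D=Z_D$. Summing \eqref{eq:telescope} over $i\geq2$ and then using the case $i=1$, we find that every strategy satisfies
\begin{equation}\label{eq:first}
J_x(\bar\tau)\leq\E_xZ_{\tau_1}\leq\E_xY_{\tau_1}\leq V^n(x).
\end{equation}
In particular, $V^n(x)=\sup_\tau\E_xZ_\tau$. We claim that
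\begin{equation}\label{eq:loss}
V^n(x)=\E_xZ_D+\lim_{m\to\infty}\E_x\{Y_{T_m};\,T_m<D\}.
\end{equation}

To see this, fix $T=T_m$ and define the deficit of a stopping time $\tau\leq T$ by
\begin{align*}
d(\tau)&=V^n(x)-\E_xZ_\tau-\E_x\{Y_T-Z_T;\,\tau=T\}\\
&=\bigl(V^n(x)-\E_xY_\tau\bigr)+\E_x\{Y_\tau-Z_\tau;\,\tau<T\}.
\end{align*}
Both terms in the second line are nonnegative. The deficit has three further properties.
\begin{itemize}
\item We have $\inf d=0$. Indeed, optional sampling gives $\E_x\{Z_\tau;\tau\geq T\}\leq\E_x\{Y_T;\tau\geq T\}$ for every stopping time $\tau$, so $d(\tau\wedge T)\leq V^n(x)-\E_xZ_\tau$.
\item We have $d(\tau\wedge\tau')\leq d(\tau\wedge\tau')+d(\tau\vee\tau')=d(\tau)+d(\tau')$, since on each path the two pairs consist of the same times.
\item If stopping times $\eta_j\leq T$ converge monotonically to $\eta$, then $d(\eta)\leq\liminf_jd(\eta_j)$. Indeed, $[g]_{\eta_j}\to[g]_\eta$ almost surely, and also in mean, since the variables $[h]_{\eta_j}$ are uniformly integrable. Next, $\E_x[QV^{n-1}]_{\eta_j}\to\E_x[QV^{n-1}]_\eta$ by \eqref{eq:resolvent} and dominated convergence, as $T$ is bounded and $QV^{n-1}(x)<\infty$. Thus $\E_xZ_{\eta_j}\to\E_xZ_\eta$. Fatou's lemma handles the remaining term, because $Y_T-Z_T\geq0$ is integrable and $\limsup_j\mathbf{1}_{\{\eta_j=T\}}\leq\mathbf{1}_{\{\eta=T\}}$.
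\end{itemize}
Now choose $\eta_j\leq T$ with $d(\eta_j)\leq2^{-j}$. Then $d(\inf_{j>k}\eta_j)\leq2^{-k}$, so $\eta=\liminf_j\eta_j$ has deficit zero. This means that $\E_xY_\eta=V^n(x)$ and that $Y_\eta=Z_\eta$ almost surely on $\{\eta<T\}$. Hence $D\wedge T\leq\eta$, and optional sampling yields
\[
V^n(x)=\E_xY_{D\wedge T}=\E_x\{Z_D;\,D\leq T\}+\E_x\{Y_T;\,T<D\}.
\]
Letting $m\to\infty$ proves \eqref{eq:loss}.

By \eqref{eq:loss}, statement (iii) says that $\E_x[H^n]_{D_n}=V^n(x)$ for all $x$ and $n\leq N$. If it holds, the strong Markov property at $\rho_{i-1}$ turns \eqref{eq:telescope} into a chain of equalities for the strategy in (ii). So (iii) implies (ii), which implies (i). Finally, let $\bar\tau$ attain $V^n(x)$. Then \eqref{eq:first} consists of equalities, so $Y_{\tau_1}=Z_{\tau_1}$ and $D\leq\tau_1$ almost surely. Hence $\E_xZ_D=\E_xY_D\geq\E_xY_{\tau_1}=V^n(x)$, and \eqref{eq:loss} gives (iii).
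\end{proof}

\begin{remark}
Part (a) uses neither the condition $g\in L_1^r$ nor left-continuity over stopping times, and it uses only the property $P_th\leq h$ of $h$. Its case $n=1$ is Dynkin's characterization, which is thus proved along the way.
\end{remark}

\begin{remark}
Condition (iii) holds under the customary assumptions that, for all $x$, the variable $\sup_t[g]_t$ is $\mathbf{P}_x$-integrable and $[g]_t\to0$ almost surely as $t\to\infty$. Indeed, $V^n(y)\leq n\E_y\sup_t[g]_t$ for all $y$, so $\E_x[V^n]_{T_m}\leq n\E_x\sup_{t\geq T_m}[g]_t\to0$. This covers all bounded continuous payoffs. It also covers the call on a geometric Brownian motion with drift $\mu<r$ treated in \cite[Section 7]{CL}.
\end{remark}

\section{An illustration of the condition at infinity}\label{sec:example}

We finish by showing that (iii) does not follow from the other hypotheses. Let $X_t=x+t$ on $E=[0,\infty)$, and put
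\[
h(x)=e^{rx},\qquad
\phi(x)=\sum_{k\geq2}\Bigl(1-\frac1k\Bigr)\bigl(1-2^k|x-k|\bigr)^+,\qquad g=\phi h.
\]
The function $\phi$ consists of disjoint triangular peaks. It is continuous and integrable, and $0\leq\phi<1$. Since $P_th=h$ and $[g]_t=h(x)\phi(x+t)$, the payoff $g$ is continuous and satisfies \textbf{(A1)} and \textbf{(A2)}.

The discounted payment of each exercise is strictly less than $h(x)$. On the other hand, exercising each right at the first available integer state in $[k,\infty)$ earns at least $n(1-1/k)h(x)$. Hence $V^n=nh$, and no strategy is optimal, even for $n=1$. Moreover, $H^n=g+(n-1)h<V^n$ everywhere. The rule in (ii) therefore never exercises and earns nothing, and the whole value is carried by the limit in \eqref{eq:loss}.

\begin{thebibliography}{99}

\bibitem{Ano} K. Ano, \emph{Multiple stopping problems for one-dimensional It\^o diffusions}, preprint, 2026, arXiv:2612.43134.

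\bibitem{Bl} D. Blackwell, \emph{Positive dynamic programming}, Proc. Fifth Berkeley Symp. Math. Statist. Probab., Vol. 1, 1967, 415--418.

\bibitem{BG} R. M. Blumenthal and R. K. Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, 1968.

\bibitem{CD} R. Carmona and S. Dayanik, \emph{Optimal multiple stopping of linear diffusions}, Math. Oper. Res. 33 (2008), 446--460.

\bibitem{CT} R. Carmona and N. Touzi, \emph{Optimal multiple stopping and valuation of swing options}, Math. Finance 18 (2008), 239--268.

\bibitem{C} S. Christensen, \emph{On the solution of general impulse control problems using superharmonic functions}, Stochastic Process. Appl. 124 (2014); arXiv:1304.3578.

\bibitem{CIJ} S. Christensen, A. Irle and S. J\"urgens, \emph{Optimal multiple stopping with random waiting times}, Sequential Anal. 32 (2013); arXiv:1205.1966.

\bibitem{CL} S. Christensen and J. Lempa, \emph{Resolvent-techniques for multiple exercise problems}, Appl. Math. Optim. 71 (2015); arXiv:1309.7210.

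\bibitem{Dy} E. B. Dynkin, \emph{The optimum choice of the instant for stopping a Markov process}, Soviet Math. Dokl. 4 (1963), 627--629.

\bibitem{KQR} M. Kobylanski, M.-C. Quenez and E. Rouy-Mironescu, \emph{Optimal multiple stopping time problem}, Ann. Appl. Probab. 21 (2011), 1365--1399.

\bibitem{Ok} B. {\O}ksendal, \emph{Stochastic Differential Equations}, 6th ed., Springer, 2003.

\bibitem{PP} T. Pennanen and A.-P. Perkki\"o, \emph{Optimal stopping without Snell envelopes}, arXiv:1812.04112.

\bibitem{Sh} A. N. Shiryaev, \emph{Optimal Stopping Rules}, Springer, 1978.

\end{thebibliography}

\end{document}
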